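\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\Dr}{D^{\rightarrow}}
\newcommand{\Dc}{D^{\downarrow}}
\newcommand{\stp}{\stackrel{\P}{\rightarrow}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Eigenvalues of heavy-tailed sample covariance matrices]
{Eigenvalues of heavy-tailed sample covariance matrices with general
growth rates: a short proof}
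\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the sample covariance matrix of a $p\times n$ array of iid
regularly varying entries with index $\alpha\in(0,4)$, where $p$ grows
like an arbitrary power of $n$. Heiny and Mikosch showed that its
eigenvalues are uniformly approximated by the ordered row or column sums
of the squared entries and, under a condition on the growth rate, by the
ordered squared entries themselves. We give a short elementary proof of
their theorem in full generality. We truncate above the largest entry
and bound one trace moment, of fixed order, of the off-diagonal part.
The same count of closed walks covers all $\alpha$ and all growth rates.
No large deviation theorem, Karamata theory or matrix concentration
inequality is needed.
\end{abstract}

\maketitle

\section{Introduction}

Principal component analysis summarizes a high-dimensional data set
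through the top of the spectrum of its sample covariance matrix. When
the data have heavy tails, this part of the spectrum reflects a few
exceptionally large observations. The purpose of this paper is to give a
simple proof of a precise form of this statement.

Let $\bZ=(Z_{it})_{i=1,\ldots,p;\,t=1,\ldots,n}$ be a matrix of iid real
random variables, distributed as $Z$. We study the eigenvalues
\[
\la_{(1)}\ge\cdots\ge\la_{(p)}
\]
of the \emph{sample covariance matrix} $\bZ\bZ'$ when $n$ and $p=p_n$
both tend to infinity.

\subsection{The light-tailed case}
Suppose that $Z$ has mean zero, unit variance and a finite fourth moment.
Yin, Bai and Krishnaiah \cite{YBK} proved that
$\la_{(1)}/n\to(1+\sqrt\gamma)^2$ a.s.\ if $p/n\to\gamma\in(0,\infty)$.
For $p/n\to0$, Bai and Yin \cite{BY} obtained the semicircle law for
$(\bZ\bZ'-n\mathbf I)/(2\sqrt{np})$, and Chen and Pan \cite{CP} showed
that the largest eigenvalue of this matrix converges to $1$. These papers
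expand traces as sums over closed walks in a bipartite graph; in
\cite{BY,CP} the diagonal is removed first. We borrow this technique, but
need only its crudest form.

\subsection{The heavy-tailed case}
From now on, $Z$ satisfies the \emph{regular variation condition}
\begin{equation}\label{eq:rv}
\P(|Z|>x)=x^{-\alpha}L(x)\,,\qquad x>0\,,
\end{equation}
with $\alpha\in(0,4)$ and $L$ slowly varying. We write $N=np$ and choose
$(a_N)$ with $N\,\P(|Z|>a_N)\to1$. The largest squared entry of $\bZ$ is
then of order $a_{np}^2$.

For $p$ proportional to $n$, Soshnikov \cite{So04,So06} ($\alpha<2$) and
Auffinger, Ben Arous and P\'ech\'e \cite{ABP} ($\alpha<4$) found the
Poisson limit of the points $\la_{(i)}/a_{np}^2$. The method of
\cite{ABP} splits the matrix into small and large entries, bounds the
first part by traces of growing order, and exploits the sparsity of the
second. Such a splitting is also the basis of the extensions to sparse
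matrices by Auffinger and Tang \cite{AT} and to $m$-dependent entries by
Basrak et al.\ \cite{BCHJ}, both for proportional growth.

Davis et al.\ \cite{DPS,DMP} compared $\bZ\bZ'$ with its diagonal under
other growth conditions. Heiny and Mikosch \cite{HM} carried this out for
every polynomial growth rate, and later for stochastic volatility models
\cite{HM19}. The proof in \cite{HM} separates the ranges $\alpha<8/3$ and
$\alpha\ge8/3$ and treats $\alpha=2$ on its own. In the upper range, the
square of the off-diagonal part is decomposed into three matrices. For
$\alpha\ge16/5$, one of them is estimated by a trace of large fixed order;
this step is the closest precedent for our argument. The proof also
relies on large deviations of heavy-tailed sums, on the tails of
products, and on Karamata's theorem.

Our observation is that a trace of fixed order can be applied directly to
the whole off-diagonal part, with all large entries left in place. After
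a truncation which, with high probability, changes no entry at all, the
moments obey one inequality, \eqref{eq:mom} below. It is chosen so that
each class of walks contributes at most of the order $1/n$ when $p\le n$.
Thus there is no sparse part to analyze, no recentering, and no need to
classify the edges of a walk. For the comparison with the squared
entries we use the stopping argument behind Hoffmann-J{\o}rgensen's
inequality \cite{HJ}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes the growth condition and the notation.
The results are stated in Section~\ref{sec:main} and proved in
Section~\ref{sec:proof}. Apart from Weyl's inequality, the only result we
quote is that a slowly varying function is of the form $x^{o(1)}$; see
Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Growth rates for $p$}
As in \cite{HM}, we assume that
\begin{equation}\label{eq:p}
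p=p_n=n^\beta\ell(n)\to\infty
\end{equation}
for some $\beta\ge0$ and a slowly varying function $\ell$. Conditions
\eqref{eq:rv} and \eqref{eq:p} enter the proofs only through the following
consequences, which are checked in Appendix~\ref{app}:
\begin{equation}\label{eq:facts}
\E[|Z|^r]<\infty\quad(0<r<\alpha)\,,\qquad
a_N=N^{1/\alpha+o(1)}\,,\qquad
\frac{\log p}{\log n}\to\beta\,.
\end{equation}
If $\beta>0$, then \eqref{eq:facts} also holds for the transposed matrix
$\bZ'$, with $(n,p,1/\beta)$ in place of $(p,n,\beta)$ and the same $a_N$.
We may therefore apply to $\bZ'$ whatever we prove for $\bZ$.

\subsection{Notation}
The row sums, column sums and row maxima of the squared entries are
\[
\Dr_i=\sum_{t=1}^nZ_{it}^2\,,\qquad
\Dc_t=\sum_{i=1}^pZ_{it}^2\,,\qquad
M_i=\max_{t\le n}Z_{it}^2\,.
\]
Indices in parentheses denote decreasing rearrangement, as in
$\Dr_{(1)}\ge\cdots\ge\Dr_{(p)}$. The $np$ squared entries, in decreasing
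order, are $Z^2_{(1),np}\ge\cdots\ge Z^2_{(np),np}$. For a square matrix
$\bA$, $\|\bA\|_2$ is the spectral norm and $\diag(\bA)$ is the diagonal
part. We write $\wedge$ and $\vee$ for minimum and maximum, and
$x_+=x\vee0$.

\section{Main results}\label{sec:main}

The following is Theorem~3.1 of Heiny and Mikosch \cite{HM}.

\begin{theorem}\label{thm:main}
Let the iid entries of $\bZ$ satisfy \eqref{eq:rv} with
$\alpha\in(0,4)$, and let them be centered if $\alpha\ge2$. Let $p$
satisfy \eqref{eq:p}.
\begin{enumerate}
\item For $\beta\in[0,1]$,
\begin{equation}\label{eq:row}
a_{np}^{-2}\max_{i\le p}\big|\la_{(i)}-\Dr_{(i)}\big|\stp0\,.
\end{equation}
\item For $\beta>1$,
\begin{equation}\label{eq:col}
a_{np}^{-2}\max_{i\le n}\big|\la_{(i)}-\Dc_{(i)}\big|\stp0\,.
\end{equation}
\item For $\beta\wedge\beta^{-1}>(\alpha/2-1)_+$,
\begin{equation}\label{eq:entry}
a_{np}^{-2}\max_{i\le p}\big|\la_{(i)}-Z^2_{(i),np}\big|\stp0\,.
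\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{HM}, the two tails of $Z$ are also assumed to be balanced. We do
not need this.
\end{remark}

The heart of the matter is that the off-diagonal part is negligible. This
is Theorem~3.5 of \cite{HM}, which we also prove from scratch.

\begin{theorem}\label{thm:off}
In the setting of Theorem~\ref{thm:main},
\begin{enumerate}
\item $a_{np}^{-2}\,\|\bZ\bZ'-\diag(\bZ\bZ')\|_2\stp0$ for
$\beta\in[0,1]$;
\item $a_{np}^{-2}\,\|\bZ'\bZ-\diag(\bZ'\bZ)\|_2\stp0$ for $\beta\ge1$.
\end{enumerate}
\end{theorem}

\emph{Weyl's inequality} \cite[Corollary~III.2.6]{Bh} states that the
$i$th largest eigenvalues of two symmetric matrices $\bA,\bB$ of the same
size differ by at most $\|\bA-\bB\|_2$. Since the eigenvalues of
$\diag(\bZ\bZ')$ are the $\Dr_i$, Theorem~\ref{thm:off}(1) yields
\eqref{eq:row}. If $\beta>1$, then $p>n$ eventually, and the eigenvalues
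of $\bZ'\bZ$ are $\la_{(1)},\ldots,\la_{(n)}$. Hence
Theorem~\ref{thm:off}(2) yields \eqref{eq:col}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to prove Theorem~\ref{thm:off} and \eqref{eq:entry}, which we
do in this order. The letter $c$ denotes positive constants which do not
depend on $n$ or $p$ and may change from line to line.

\subsection{Proof of Theorem~\ref{thm:off}}
We use the following moment bound. The entries in it need not be
centered.

\begin{lemma}\label{lem:trace}
Let $k\ge2$ be even and $K\ge1$. Let $\bX$ be a $p\times n$ matrix of iid
copies of a bounded random variable $X$ such that, with $N=np$,
\begin{equation}\label{eq:mom}
\big|\E[X^m]\big|\le K\,N^{-\frac12-\frac m{2k}}\,,\qquad m=1,\ldots,k\,.
\end{equation}
Then $\bH=\bX\bX'-\diag(\bX\bX')$ satisfies
\[
\E\big[\|\bH\|_2^k\big]\le\frac cn\,\Big(1\vee\frac pn\Big)^k,
\]
where $c$ depends only on $k$ and $K$.
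\end{lemma}

\begin{proof}
Since $\bH$ is symmetric and $k$ is even,
\[
\|\bH\|_2^k\le\tr(\bH^k)=\sum\ \prod_{j=1}^kX_{i_jt_j}X_{i_{j+1}t_j}\,,
\]
where $i_{k+1}=i_1$ and the sum extends over all rows $i_1,\ldots,i_k$ and
columns $t_1,\ldots,t_k$ with $i_j\ne i_{j+1}$ for every $j$. Regard rows
and columns as the vertices, and entries as the edges, of a complete
bipartite graph. Each term is then a closed walk
$i_1,t_1,i_2,t_2,\ldots,t_k,i_1$ with $2k$ steps, which \emph{leaves each
column by an edge different from the one by which it has just arrived}.

Suppose a walk visits $u$ distinct rows and $v$ distinct columns, and uses
$e$ distinct edges, with multiplicities $m_1+\cdots+m_e=2k$. Then
\[
u+v\le e+1\,,\qquad 2v\le e\,,\qquad m_1,\ldots,m_e\le k\,.
\]
The first inequality holds because the graph of the walk is connected.
The second holds because each visited column meets at least two of its
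edges, and each edge meets only one column. The third holds because each
of the $k$ passages through a column uses a given edge at most once.

By independence and \eqref{eq:mom}, the expectation of the corresponding
term is at most
\[
\prod_{l=1}^e\big|\E[X^{m_l}]\big|\le K^{2k}\,N^{-e/2-1}
\]
in absolute value. There are at most $k^{2k}p^un^v$ walks with given
$(u,v,e)$: list the $u$ rows and the $v$ columns, and choose each $i_j$
and $t_j$ from these lists. Since $u\le e+1-v$ and $0\le e/2-v\le k$,
\[
p^un^v\le p^{e+1-v}n^v=p\,N^{e/2}\Big(\frac pn\Big)^{e/2-v}
\le p\,N^{e/2}\Big(1\vee\frac pn\Big)^k.
\]
Multiply the two bounds, note that $p/N=1/n$, and sum over the at most
$2k^3$ triples $(u,v,e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:off}]
Part (2) is part (1) for $\bZ'$, so let $\beta\le1$. Put $m_0=1$ if
$\alpha<2$ and $m_0=2$ otherwise. As $\alpha<2m_0$, we can fix an even
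$k\ge2$, and then $r<\alpha$, such that
\[
\frac1\alpha\ge\frac1{2m_0}+\frac1{2k}\,,\qquad
\frac1r=\frac1\alpha+\frac1{8k}\,.
\]
Set $b=N^{1/r}$ and $X_{it}=b^{-1}Z_{it}\1_{\{|Z_{it}|\le b\}}$. Because
$\E[|Z|^r]<\infty$,
\begin{equation}\label{eq:trunc}
\P(\bZ\ne b\,\bX)\le N\,\P(|Z|>b)=b^r\,\P(|Z|>b)\to0\,.
\end{equation}

We check \eqref{eq:mom}. Since $|X|\le1$,
\[
\E[|X|^m]\le\E\big[|Z/b|^{m\wedge r}\big]\le c\,N^{-((m/r)\wedge1)}\,.
\]
For $m_0\le m\le k$, both $m/r$ and $1$ are at least
$\frac12+\frac m{2k}$, as required. The only case left is $m=1$,
$\alpha\ge2$. Then $\E[Z]=0$ and $r>1$, so that
\[
|\E[X]|=\big|\E\big[b^{-1}Z\1_{\{|Z|>b\}}\big]\big|
\le\E\big[|Z/b|^r\big]\le c\,N^{-1},
\]
which is again sufficient.

By \eqref{eq:facts} and $\beta\le1$,
\[
(b/a_N)^{2k}=N^{1/4+o(1)}\,,\qquad 1\vee(p/n)=N^{o(1)}\,,\qquad
n^{-1}\le N^{-1/2+o(1)}\,.
\]
Thus \eqref{eq:trunc}, Markov's inequality and Lemma~\ref{lem:trace} give,
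for every $\vep>0$,
\begin{align*}
\P\big(\|\bZ\bZ'-\diag(\bZ\bZ')\|_2>\vep\,a_N^2\big)
&\le o(1)+\vep^{-k}\,(b/a_N)^{2k}\,\E\big[\|\bH\|_2^k\big]\\
&\le o(1)+\vep^{-k}N^{-1/4+o(1)}\to0\,.\qedhere
\end{align*}
\end{proof}

\begin{remark}
The last display still tends to zero for $\vep=N^{-\eta}$ with
$0<\eta<1/(4k)$. Hence the quantities in Theorem~\ref{thm:off},
\eqref{eq:row} and \eqref{eq:col} are in fact $o_\P(N^{-\eta})$ for some
$\eta>0$ which depends only on $\alpha$.
\end{remark}

\subsection{Proof of \eqref{eq:entry}}
Consider the largest amount by which a row sum exceeds its largest term,
\[
R=\max_{i\le p}\,(\Dr_i-M_i)\,.
\]
For every matrix $\bZ$,
\begin{equation}\label{eq:det}
\big|\Dr_{(i)}-Z^2_{(i),np}\big|\le R\quad(i\le p)\,,\qquad
Z^2_{(i),np}\le R\quad(p<i\le np)\,.
\end{equation}
Indeed, mark one maximal squared entry in each row. All unmarked squared
entries are at most $R$. This proves the second claim and shows that
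$M_{(i)}\le Z^2_{(i),np}\le M_{(i)}\vee R$ for $i\le p$. Also,
$M_{(i)}\le\Dr_{(i)}\le M_{(i)}+R$. So both numbers in the first claim lie
in $[M_{(i)},M_{(i)}+R]$.

\begin{lemma}\label{lem:R}
If \eqref{eq:facts} holds with $\alpha\in(0,4)$ and
$\beta>(\alpha/2-1)_+$, then $a_N^{-2}R\stp0$.
\end{lemma}

\begin{proof}
Fix $\vep>0$ and put $x=\vep a_N^2=n^{2(1+\beta)/\alpha+o(1)}$. Let $\tau$
be the first index at which the partial sums of
$Z_{11}^2,\ldots,Z_{1n}^2$ exceed $x$. If $\Dr_1-M_1>2x$, then $\tau\le n$
and the terms up to $\tau$ add up to at most $x+M_1$. The terms after
$\tau$ must therefore add up to more than $x$. By independence,
\begin{equation}\label{eq:HJ}
\P(\Dr_1-M_1>2x)\le\sum_{j=1}^n\P(\tau=j)\,
\P\Big(\sum_{t=j+1}^nZ_{1t}^2>x\Big)\le\P(\Dr_1>x)^2\,.
\end{equation}

Choose $r\in(0,\alpha)$ such that
\begin{equation}\label{eq:r}
(1+\beta)(r\wedge2)>\alpha\,,\qquad 2(1+\beta)\,r>(2+\beta)\,\alpha\,.
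\end{equation}
This is possible because, by the assumption on $\beta$, both strict
inequalities hold at $r=\alpha$. Let $Y_t=(Z_{1t}^2/x)\wedge1$. Since
$0\le Y_t\le1$ and $r<4$, the first inequality in \eqref{eq:r} gives
\[
n\,\E[Y_1]\le c\,n\,x^{-(r\wedge2)/2}\to0\,,\qquad\text{while}\qquad
\E[Y_1^2]\le c\,x^{-r/2}\,.
\]
The event $\Dr_1>x$ forces $Y_1+\cdots+Y_n\ge1$. For large $n$ this sum
has mean at most $1/2$, so Chebyshev's inequality yields
$\P(\Dr_1>x)\le4n\,\E[Y_1^2]\le c\,n\,x^{-r/2}$. By \eqref{eq:HJ}, a union
bound over the rows and the second inequality in \eqref{eq:r},
\[
\P(R>2x)\le c\,p\,n^2x^{-r}=n^{2+\beta-2(1+\beta)r/\alpha+o(1)}\to0\,.
\qedhere
\]
\end{proof}

For $\beta\le1$, relation \eqref{eq:entry} now follows from
\eqref{eq:row}, \eqref{eq:det} and Lemma~\ref{lem:R}. For $\beta>1$, apply
\eqref{eq:det} and Lemma~\ref{lem:R} to $\bZ'$, whose growth exponent is
$\beta^{-1}>(\alpha/2-1)_+$. Together with \eqref{eq:col}, the first bound
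in \eqref{eq:det} covers the indices $i\le n$. The second covers
$n<i\le p$, for which $\la_{(i)}=0$. This completes the proof of
Theorem~\ref{thm:main}.\qed

\appendix
\section{Regular variation}\label{app}

Every slowly varying function $L$ satisfies $\log L(x)/\log x\to0$ as
$x\to\infty$; see \cite[Proposition~1.3.6]{BGT}. Applied to $\ell$ in
\eqref{eq:p}, this gives $\log p/\log n\to\beta$. Applied to
\eqref{eq:rv}, it gives $\P(|Z|>x)=x^{-\alpha+o(1)}$. Consequently,
\[
\E[|Z|^r]=\int_0^\infty r\,x^{r-1}\,\P(|Z|>x)\,\mathrm dx<\infty\,,
\qquad 0<r<\alpha\,.
\]
Finally, $a_N\to\infty$ and
$N^{-1}\sim\P(|Z|>a_N)=a_N^{-\alpha+o(1)}$, so $a_N=N^{1/\alpha+o(1)}$.
This proves \eqref{eq:facts}.

\end{document}
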